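# Sobolev metrics and integrability on the group of circle diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which right-invariant Sobolev metrics on the diffeomorphism group of the circle have geodesic flows with hidden conservation laws. For every real order $s\ge 0$ other than $0$ and $1$, each polynomial first integral, local or not, is a polynomial in the energy and the momentum. The same holds for every constant-coefficient differential inertia operator of order greater than two. The result extends to the Virasoro group and to integrals analytic at the origin. Within these families, the Burgers–KdV, Camassa–Holm and $\mu$-Hunter–Saxton equations are therefore singled out by the existence of one additional conservation law.

## 1. Introduction

This paper concerns the conservation laws of
$$m_t+um_x+2u_xm=0,\qquad m=Au,\tag{E}$$
on the circle $S^1=\mathbb R/\mathbb Z$. This is the Euler equation, in the sense of Arnold [1], of the right-invariant metric on $\mathrm{Diff}(S^1)$ defined by $\int uAv\,dx$. If the inertia operator $A$ commutes with rotations, (E) conserves the momentum and the energy,
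$$P=\int m\,dx,\qquad H=\frac12\int um\,dx .$$

Three choices of $A$ are known to give infinitely many further integrals. The choice $A=1$ gives the inviscid Burgers equation, which becomes KdV on the Virasoro group [15]. The choice $A=1-\partial_x^2$ gives the Camassa–Holm equation [3, 13]. Khesin, Lenells and Misiołek [10] added $A=\mu-\partial_x^2$, where $\mu(u)=\int u\,dx$, which gives
$$u_{txx}-2\mu(u)u_x+2u_xu_{xx}+uu_{xxx}=0.\tag{$\mu$HS}$$
Their example appeared after the generic pairs of Lie–Poisson and frozen brackets on the Virasoro dual had been classified in [11]. It is natural to ask whether other Sobolev metrics are integrable as well.

The closest earlier results are due to Constantin and Kolev [4] and, for the Virasoro group, to Constantin, Kolev and Lenells [5]. They show that among the $H^k$ metrics of integer order only $k=0,1$ are bihamiltonian with respect to a modified Lie–Poisson structure. This rules out one source of conservation laws, but not the conservation laws themselves. Fringer and Holm [7] observed soliton-like behaviour numerically for many inertia operators. For $A=(1-\partial_x^2)(4-\partial_x^2)$, Holm and Hone [9] found that several standard integrability tests fail. The symmetry approach of [12] gives necessary conditions for infinite quasi-local hierarchies. For the metrics of fractional order [6] we know of no previous result.

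We prove that a Sobolev metric of real order $s\neq0,1$ has no polynomial first integrals other than the polynomials in $H$ and $P$. We assume nothing about the degree of the integral, its locality, or the number of derivatives it contains. The precise statements, which cover larger classes of operators, are in Section 2.

In Section 3 we turn the problem into a linear equation on configuration spaces of points of $S^1$. We also show that it suffices to prove one fact: where $m$ vanishes, the gradient of a first integral is a multiple of $u$ up to an affine function. In Section 4 we prove this for differential operators, using the growth of Lie brackets of solutions of $Au=0$. That step is reminiscent of the prolongation method of [17]. In Section 5 we prove it for fractional orders by continuing the gradient analytically around the other points of a configuration. Branching is a classical obstruction to integrability [18], although here the branching is in space rather than in time. Section 6 treats the Virasoro group and analytic integrals.

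Our results say nothing about functionals that are singular at $m=0$, such as the Casimir $\int\sqrt m\,dx$, or about integrals defined only on an invariant subspace such as $\{P=0\}$.

## 2. First integrals of Euler equations on the circle

### 2.1. The classification

Throughout, $A$ is a Fourier multiplier with real even symbol which is an automorphism of $C^\infty(S^1)$. Thus $u=K*m$ for an even distribution $K$, the Green's function.

A *polynomial* is a finite sum of functionals $\frac1{N!}\phi(m,\dots,m)$, where $\phi$ is a continuous symmetric $N$-linear form on $C^\infty(S^1)$, that is, a symmetric distribution on $(S^1)^N$. A polynomial $F$ is a *first integral* if
$$dF(m)[um_x+2u_xm]=0\qquad\text{for all }m\in C^\infty(S^1).$$
It is *hidden* if it is not a polynomial in $H$ and $P$. Since (E) is quadratic, the homogeneous parts of a first integral are first integrals.

**Theorem 2.1.** *Let $A=(1-\partial_x^2)^s$ with $s\geq0$, or $A=\mu+(-\partial_x^2)^s$ with $s>0$. Then (E) has a hidden polynomial first integral if and only if $s=0$ or $s=1$.*

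The integer orders are a special case of the following result.

**Theorem 2.2.** *Let $A=Q(\partial_x)+c\mu$, where $Q$ is an even real polynomial and $c\in\mathbb R$. Then (E) has a hidden polynomial first integral if and only if $\deg Q\le2$.*

For the other orders we need a definition. Suppose that $K$ is real analytic away from $0$, and that $K|_{(-1,0)}$ continues analytically along every path in $\mathcal N\setminus\{0\}$, where $\mathcal N=-\mathcal N$ is a convex complex neighbourhood of $(-1,1)$. Let $K^+$ and $K^-$ be the continuations to $(0,1)$ passing above and below $0$. We call $K$ *branched* if
$$\kappa:=K^--K^+\not\equiv0 .$$
In that case no branch of $K$ is holomorphic near $0$, since otherwise $K$ would be single-valued on $\mathcal N\setminus\{0\}$.

**Theorem 2.3.** *Let $K$ be branched. Assume that $\kappa(\log\kappa)''$ is not constant, or that $\kappa(z)$ is a multiple of $1$ or of $z^2$. Then (E) has no hidden polynomial first integral.*

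**Remark 2.4.** If $\kappa(\log\kappa)''=C$, differentiation shows that $(\kappa''+C)/\kappa$ is constant. Hence $\kappa'''$ is a constant multiple of $\kappa'$. This is the equation satisfied by the kernels of the integrable particle systems of Calogero and Françoise [2].

*Proof of Theorem 2.1 from Theorems 2.2 and 2.3.* Only $s\notin\mathbb Z$ needs attention. We use standard formulas from [14, §§10.34, 25.12].

For $A=(1-\partial_x^2)^s$, the function $K$ is the periodization of a multiple of $|z|^{s-1/2}\mathrm K_{s-1/2}(|z|)$, where $\mathrm K_\nu$ is the Macdonald function. The nontrivial translates sum to a function holomorphic in the unit disc. The continuation formula for $\mathrm K_\nu$ gives
$$\kappa(z)=C\sin(\pi s)\,z^{s-1/2}I_{s-1/2}(z),\qquad C\ne0 .$$
This behaves like a nonzero multiple of $z^{s-1}e^z$ as $z\to+\infty$. By Remark 2.4, $\kappa(\log\kappa)''$ is not constant.

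For $A=\mu+(-\partial_x^2)^s$ we have $K=1+2\sum_{n\ge1}(2\pi n)^{-2s}\cos2\pi nz$. Up to a function holomorphic in the unit disc, this is a nonzero multiple of $|z|^{2s-1}$ if $2s\notin\mathbb Z$, and of $z^{2s-1}\log|z|$ if $2s$ is odd. In both cases $\kappa=Cz^{2s-1}$ with $C\neq0$. Thus $\kappa(\log\kappa)''$ is constant only for $s=\frac12$ and $s=\frac32$, where $\kappa=C$ and $\kappa=Cz^2$. ∎

### 2.2. The exceptional metrics

One direction of Theorem 2.2 is known. For $A=\alpha-\beta\partial_x^2+c\mu$ put
$$F=\frac12\int(\alpha u^3+\beta uu_x^2)\,dx+c\,\mu(u)\mu(u^2).\tag{2.1}$$
Then (E) reads $u_t=-A^{-1}\partial_x(\delta F/\delta u)$. The operator $A^{-1}\partial_x$ is skew, so $F$ is conserved. A polynomial in $H$ and $P$ which is cubic in $m$ vanishes when $P=0$. But at $u=\cos2\pi x+\cos4\pi x$ we have $P=0$ and $F=\frac38(\alpha+4\pi^2\beta)\neq0$. Hence $F$ is hidden.

In Sections 3–5 we assume that $A$ is as in Theorem 2.2 with $\deg Q\geq4$, or as in Theorem 2.3. In both cases
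$$K\text{ is analytic on }(0,1),\qquad K(1-z)=K(z),\qquad K^{(4)}\not\equiv0\text{ on }(0,1).\tag{2.2}$$
The last property is clear for branched kernels, and is checked for differential operators at the start of Section 4.

## 3. Kernels of conservation laws

### 3.1. Reduction to configuration spaces

Consider distributions $\sigma(X;Y)$ on the space of $p+n$ distinct points of $S^1$. The points $X=(x_1,\dots,x_p)$ are called *marked* and carry positive integers $\nu_1,\dots,\nu_p$. The points $Y=\{y_1,\dots,y_n\}$ are called *free*, and $\sigma$ is symmetric in them. For a function $w$ set
$$L^{x_a}_w=w(x_a)\partial_{x_a}-\nu_aw'(x_a),\qquad L^y_w=w(y)\partial_y-w'(y).$$
These are representations of the bracket $[w,v]=wv'-w'v$. Let $L_w$ be their sum over all the variables. With $K_z=K(\cdot-z)$, define
$$(D\sigma)(X;Y)=\sum_{z\in Y}\bigl(L_{K_z}\sigma\bigr)(X;Y\setminus z),\qquad |Y|=n+1 .$$
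We identify a homogeneous polynomial in $H$ and $P$ with the restriction of its distribution kernel to distinct points.

**Proposition 3.1.** *Suppose that $D\sigma=0$. If $p\geq1$, then $\sigma=0$. If $p=0$, then $\sigma$ is a polynomial in $H$ and $P$.*

The proposition is proved in Sections 4 and 5.

*Proof of Theorems 2.2 and 2.3 from Proposition 3.1.* Let $\phi$ be the kernel of a first integral of degree $N$. Along (E) we have $\frac d{dt}\int\varphi m=\int[u,\varphi]m$. Polarization therefore gives
$$\sum_{j=0}^N\bigl(L_{K_{y_j}}\phi\bigr)(y_0,\dots,\widehat{y_j},\dots,y_N)=0,\tag{3.1}$$
tested on products of smooth functions. At distinct points this says $D\phi=0$. After subtracting a polynomial in $H$ and $P$, we may thus assume that $\phi$ is supported on the diagonals.

Suppose that $\phi\ne0$. Let $r<N$ be the largest number of distinct entries of a point of its support. The coincidences of such a point define a partition with $p\geq1$ blocks of sizes $k_a\geq2$ and $n=r-p$ singletons. In the $a$-th block take one entry $x_a$ and the differences $\eta_a$ from it as coordinates. By maximality of $r$, near the stratum defined by this partition we have a finite sum
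$$\phi=\sum_\alpha\sigma_\alpha(X;Y)\,\delta^{(\alpha)}(\eta),\qquad\alpha=(\alpha_1,\dots,\alpha_p).$$
Choose $\sigma_\alpha\neq0$ with $|\alpha|$ maximal.

Now consider (3.1) near the stratum with the same blocks and one more singleton. If $y_j$ belongs to one of the $p$ blocks, the remaining entries take at least $r+1$ distinct values, so the $j$-th term vanishes. The other terms have smooth coefficients. The part of $L_w$ acting on the $a$-th block is
$$w(x_a)\partial_{x_a}+w'(x_a)(\eta_a\cdot\partial_{\eta_a}-k_a)+O(\eta_a^2)\partial_{\eta_a}+O(\eta_a),$$
and the last two terms lower the transversal order. Also $\eta_a\cdot\partial_{\eta_a}\delta^{(\alpha)}=-(k_a-1+|\alpha_a|)\delta^{(\alpha)}$. The coefficient of $\delta^{(\alpha)}$ in (3.1) therefore gives $D\sigma_\alpha=0$ with $\nu_a=2k_a-1+|\alpha_a|$. This contradicts Proposition 3.1. ∎

### 3.2. The algebra of kernels

Let $\Omega$ be the complement of the marked points. A *kernel of degree $n$* is a smooth symmetric complex function of $n$ distinct points of $\Omega$. Kernels are multiplied by the rule
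$$(fg)(Y)=\sum_{Y=Y'\sqcup Y''}f(Y')g(Y''),$$
which corresponds to the product of functionals. Thus $P=1$ and $u(x)=K(x-\cdot)$ have degree one, and $H=K(y_1-y_2)$ has degree two. Without marked points $D$ is a derivation, and direct substitution gives $DP=DH=0$. With marked points, $D$ still commutes with multiplication by $H$ and $P$.

Insertion of a point, $(\iota_xf)(Y)=f(Y\cup x)$, is also a derivation, and $\iota_xH=u(x)$. We write
$$v(x)=\iota_x\sigma$$
for the gradient of $\sigma$, and use primes for derivatives in $x$. Inserting $x$ into $D\sigma=0$ gives
$$Dv(x)+[u,v](x)+L_{K_x}\sigma=0,\tag{3.2}$$
where $x$ is only a parameter in the first term.

We shall also use *coloured kernels*. These are functions of pairs $(Y,T)$, where $T\subset Y$ is the set of coloured points. They are multiplied by the same rule, each point keeping its colour, and they are graded by the *colour degree* $|T|$.

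Restriction to the subsets of a finite set $Z$, with fixed colours, is a homomorphism to the algebra $\mathcal R_Z=\mathbb C[\epsilon_z:z\in Z]/(\epsilon_z^2)$. This remains true if evaluation at a point is replaced by a linear combination of the value and the first derivative there. The next lemma is a form of Gottlieb's theorem on incidence matrices [8].

**Lemma 3.2.** *Let $\ell=\sum\ell_z\epsilon_z\in\mathcal R_Z$, with $\ell_z\ne0$ on a set $Z'\subset Z$ of $2n+1$ points. Multiplication by $\ell$ on elements of degree at most $n$ has a left inverse $\Lambda$ which depends holomorphically on the $\ell_z$ and commutes with the $\epsilon_z$, $z\notin Z'$.*

*Proof.* After rescaling, $\ell=t+\ell_0$, where $t=\sum_{Z'}\epsilon_z$ and $\ell_0$ involves the other variables. Declare the monomials of $\mathcal R_{Z'}$ orthonormal. In degree $j$ we have $t^*t-tt^*=2n+1-2j$, so $t$ is injective for $j\le n$. Let $\tau$ be a left inverse in these degrees, extended linearly over the other variables. Then $\tau\ell=1+\ell_0\tau$, and $\ell_0\tau$ is nilpotent. Take $\Lambda=(1+\ell_0\tau)^{-1}\tau$. ∎

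Auxiliary points can be added to any configuration. Consequently, *a kernel of degree one which is nonzero at infinitely many points can be cancelled from an identity.* The same holds for coloured kernels.

### 3.3. A collinearity criterion

The key property of $\sigma$ is
$$v''(x)\,u''(x')=u''(x)\,v''(x')\qquad(x,x'\in\Omega).\tag{3.3}$$
In the next two lemmas the kernels may depend smoothly on the marked points. They may instead take values in a finite-dimensional subspace of a space on which the operators $L^{x_a}$ act, as in Section 4. The proofs are the same.

**Lemma 3.3.** *If (3.3) holds, then $\sigma=\sum_{j=0}^JH^jG_j$, where each $G_j$ is locally affine in every free variable.*

*Proof.* Put $\ell=u''(x)$ and $\tilde\ell=u'''(x)$. Differentiating (3.3) in $x'$ at $x'=x$ gives $\tilde\ell\,v''(x)=\ell\,v'''(x)$.

The Wronskian of $\ell$ and $\tilde\ell$ does not vanish identically. Otherwise $K''$ would be an exponential, hence constant by symmetry, contrary to (2.2). At suitable auxiliary points we can therefore choose combinations of value and derivative which annihilate $\ell$ but not $\tilde\ell$. Lemma 3.2, applied to $\tilde\ell$, gives $v''(x)=\ell\,\Lambda v'''(x)$ on configurations avoiding these points.

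By cancellation the quotient does not depend on the auxiliary points, and by (3.3) it does not depend on $x$. Hence there is a kernel $b$ of degree $n-2$, zero if $n<2$, with
$$v''(x)=b\,u''(x)\qquad(x\in\Omega).$$
Insert $x'$ and differentiate twice in $x'$. The result, $bK^{(4)}(x-x')+u''(x)\,\partial_{x'}^2\iota_{x'}b$, is symmetric in $x$ and $x'$. So $b$ also satisfies (3.3), and by induction on the degree $b=\sum H^jG_j$. The kernel $\sigma-\sum H^{j+1}G_j/(j+1)$ is annihilated by $\partial_x^2\iota_x$, and is therefore locally affine in every variable. ∎

**Lemma 3.4.** *Suppose that $\sigma\neq0$ satisfies $D\sigma=0$ and (3.3). Then there is $G\neq0$, independent of the free points, such that*
$$\sum_aL^{x_a}_{K''(\cdot-y)}\,G=0\qquad(y\in\Omega).\tag{3.4}$$
*If there are no marked points, then $\sigma$ is a polynomial in $H$ and $P$.*

*Proof.* Write $\sigma$ as in Lemma 3.3, with $G=G_J\ne0$.

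*Step 1: $DG$ is locally affine in each free variable.* To any kernel associate a coloured kernel by applying $\partial_y^2$ at each coloured point. This is an injective homomorphism. Call the top colour degree of the image the *weight* of the kernel. The top part of $H$ is $h=K^{(4)}(y_1-y_2)$, with both points coloured.

We claim that $h^jg=0$ implies $g=0$. Use induction on $\deg g$, and then on $j$. Let $\jmath$ denote insertion of a fixed coloured point. Then
$$j(\jmath h)h^{j-1}g+h^j\jmath g=0 .$$
Multiplying by $h$ gives $h^{j+1}\jmath g=0$, so $\jmath g=0$. Cancelling $\jmath h$, which has degree one, gives $h^{j-1}g=0$. This proves the claim.

It follows that multiplication by $H^J$ raises the weight by exactly $2J$. Each term of $DG_j$ is affine in all but at most two variables, so $DG_j$ has weight at most $2$. Hence $H^JDG=-\sum_{j<J}H^jDG_j$ has weight at most $2J$. So $DG$ is zero or has weight $0$, as required.

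*Step 2: $G$ is constant.* Fix the other points and put $w(x)=\iota_xG$. Up to terms which are affine in $x$ or in $x'$, the kernel $\iota_x\iota_{x'}DG$ equals
$$\bigl(w'(x)+w'(x')\bigr)K(z)-\bigl(w(x)-w(x')\bigr)K'(z),\qquad z=x-x'.\tag{3.5}$$
Take $x,x'$ in one interval on which $w$ is affine with slope $\gamma$, and apply $\partial_x^2\partial_{x'}^2$. We obtain $\gamma\,(2K^{(4)}+zK^{(5)})=0$. If $\gamma\neq0$, then $K^{(4)}=Cz^{-2}$ on $(0,1)$, which is incompatible with (2.2). Thus $G$ is locally constant.

The terms omitted from (3.5) are now locally independent of $x$ or of $x'$. Applying $\partial_x^2\partial_{x'}$ at arbitrary $x,x'$ gives $(w(x)-w(x'))K^{(4)}(z)=0$. So $G$ does not change when a free point is moved to any other position.

*Step 3.* Since $K'$ is odd, we now have $DG(Y)=\sum_{y\in Y}\sum_aL^{x_a}_{K_y}G$, and Step 1 gives (3.4). If there are no marked points, $H^JG$ is a multiple of $H^JP^{n-2J}$. Subtract it and repeat the argument with a smaller $J$. ∎

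## 4. Metrics of integer order

In this section $A=Q(\partial_x)+c\mu$ with $\deg Q=2s\geq4$. Put
$$E_*=\ker Q(\partial),\qquad E=\ker\partial Q(\partial).$$
These spaces consist of *exponential polynomials*, that is, finite sums of terms $q(x)e^{\lambda x}$ with $q$ a polynomial and $\lambda\in\mathbb C$.

Since $Q(\partial)K=\delta+\text{const}$, the function $K$ agrees on $(0,1)$ with some $K_0\in E$. The jump $\chi(z)=K_0(z)-K_0(z+1)$ lies in $E_*$ and vanishes at $0$ to order exactly $2s-1$. Hence the translates of $\chi$ span $E_*$. It follows that every root of $Q$ occurs as an exponent of $K_0$. It also follows that $K_0^{(2s-1)}$ is not constant, which completes the verification of (2.2).

We now prove Proposition 3.1 for these operators. Let $\sigma\neq0$ satisfy $D\sigma=0$.

### 4.1. Reduction to exponential polynomials

Let $k\geq0$ be the largest integer with the following property: at some configuration, the germ of $\sigma$ is not annihilated by any operator $q(\partial_{y_1})\cdots q(\partial_{y_k})$ with $q$ a nonzero polynomial. Fix such a configuration. From now on we count $y_1,\dots,y_k$ among the marked points, with $\nu=1$.

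Call a germ *negligible* if some $q(\partial_{y_1})\cdots q(\partial_{y_k})$ annihilates it. Negligible germs form a vector space which is stable under differentiation and under multiplication by exponential polynomials. Let $\mathcal W$ be the space of germs of distributions at the $p+k$ marked points, modulo negligible germs. If $p+k=0$, then $\mathcal W=\mathbb C$. The operators $L_e^{x_a}$, with $e$ an exponential polynomial, act on $\mathcal W$.

Take any position of the remaining $n-k$ points. By maximality of $k$ and symmetry, there is $q$ such that near this configuration $q(\partial_{y_1})\cdots q(\partial_{y_k})\sigma$ is annihilated by $q(\partial_{y_j})$ for every $j>k$. It is therefore a finite sum $\sum\tilde\sigma_i\psi_i$. Here the $\psi_i$ are linearly independent exponential polynomials in the remaining points, and the $\tilde\sigma_i$ are germs at the marked points.

The operator $q(\partial_{y_1})\cdots q(\partial_{y_k})$ is surjective on germs. So $\sigma=\sum\sigma_i\psi_i$ up to a negligible germ. The resulting $\mathcal W$-valued exponential polynomial is unique, and is therefore unchanged under small displacements of the remaining points.

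We obtain a nonzero $\mathcal W$-valued kernel $\bar\sigma$, which is an exponential polynomial on each of the finitely many ordered chambers. It satisfies $D\bar\sigma=0$. Indeed, the terms of $D\sigma$ with $z\in\{y_1,\dots,y_k\}$ depend on $z$ only through $K_z$, and so are negligible.

### 4.2. The gradient away from the support of the momentum

**Lemma 4.1.** *The kernel $\bar\sigma$ satisfies (3.3).*

*Proof.* The kernel $\bar\sigma$ takes values in a finite-dimensional space and is bounded. Its scalar components and their gradients can therefore be evaluated on complex densities $m$, by $f(m)=\frac1{n!}\int f\,m^{\otimes n}$ in degree $n$. This evaluation respects products and determines the kernel.

Fix an open arc $I$ with $\bar I\subset\Omega$ and let $m\in C_c^\infty(\Omega\setminus\bar I)$. Then $u|_I\in E$. A property holds for *generic* $m$ if it holds outside the zero set of a nonzero polynomial. We use the following observation.

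(∗) *On one or two such arcs with disjoint closures, $u$ can be prescribed arbitrarily in $E_*$.*

To see this, extend the prescribed functions to a function $u$ of mean zero which vanishes near the marked points, and put $m=Au$. If $Q(0)=0$, then $Q(\partial)u=-\mu(m)$ on $I$, so $u|_I$ ranges over all of $E$.

*Step 1: one arc.* Let $W$ be the finite-dimensional space of exponential polynomials spanned by $E$ and by the functions $v(m)|_I$, for all components $v$ of the gradient and all $m$. Generic $m$ suffice to span it. As functions of $x\in I$, the first term of (3.2) has components in $W$ and the last has components in $E$. Hence
$$[u,v]\in W\qquad\text{for every }m.\tag{4.1}$$
Recall that the bracket of two analytic functions vanishes only if they are linearly dependent.

Suppose first that $Q$ is a monomial. For generic $m$, the function $u$ is a polynomial of degree $2s$. If a term $q(x)e^{\lambda x}$ with $\lambda\ne0$ occurs in $W$, choose $v$ containing one with $\deg q$ maximal. The corresponding term of $[u,v]$ has degree $\deg q+2s$, contrary to (4.1). So $W$ consists of polynomials.

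If $w$ has degree $d\neq2s$, then $[u,w]$ has degree $d+2s-1$. By (4.1), the maximal degree in $W$ is therefore $2s$. Choose $b$ with $\deg(v-bu)<2s$. Applying the same count to $w=v-bu$ shows that $w$ is affine.

Suppose next that $Q$ has a nonzero root. Order the exponents by a real linear functional on $\mathbb C$ which is injective on the group generated by the exponents of $W$. Let $\lambda>0$ be the largest root of $Q$, and write $f_\omega$ for the part of $f$ with exponent $\omega$. For generic $m$ we have $u_\lambda=q(x)e^{\lambda x}$ with $q$ of the largest degree possible in $E$.

If $w$ has top exponent $\omega$, then $[u,w]$ has top exponent $\omega+\lambda$, unless $w_\omega$ is a multiple of $u_\lambda$. By (4.1), it follows that the top exponent of $W$ is $\lambda$. It then follows that $w=v-b_+u$ has no positive exponents for a suitable $b_+$. In particular, the $\lambda$-parts of elements of $W$ lie in $E$.

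The $\lambda$-part of $[u,w]$ is $\bigl(qw_0'-(q'+\lambda q)w_0\bigr)e^{\lambda x}$, of degree $\deg q+\deg w_0$. So $w_0$ is constant. Since $Q$ is even, the same argument applies with the order reversed. Writing $f_\pm$ for the parts of $f$ with positive and negative exponents, we conclude that
$$v_\pm=b_\pm u_\pm,\qquad v_0-b_\pm u_0\ \text{ is constant for both signs}.$$
If $Q(0)=0$, then $u_0$ is generically nonconstant, which forces $b_+=b_-$.

In all cases, then, $v|_I\in E$ and
$$v''=b\,u''\quad\text{if }Q(0)=0,\qquad\quad v=b_+u_++b_-u_-+\text{const}\quad\text{if }Q(0)\ne0.\tag{4.2}$$
The coefficients are rational functions of $m$. By continuity, they are regular and the corresponding relations hold wherever $u''$, respectively $u_\pm$, is not identically zero.

*Step 2: two arcs.* Let $m$ vanish near two arcs $I,I'$ with disjoint closures. If $Q(0)=0$, let $\pi=\pi'=\partial^2$. Otherwise let $\pi f=f_+$ and $\pi'f=f_-$. Then (4.2) gives $\pi v=b\,\pi u$ on $I$ and $\pi'v=b'\,\pi'u$ on $I'$.

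Regard $K(x-x')$ on $I\times I'$ as an element of $E\otimes E$, and put $\Theta=(\pi\otimes\pi')K$. By the remarks at the start of this section, $\Theta\ne0$. Differentiate the first relation with respect to $m$ in directions supported in $I'$, and the second in directions supported in $I$. Both computations give the same Hessian of $\bar\sigma$, so
$$(b-b')\,\Theta\in\pi u|_I\otimes\pi'E+\pi E\otimes\pi'u|_{I'}.\tag{4.3}$$

Because $s\geq2$, the spaces $\pi E_*$ and $\pi'E_*$ have dimension at least two. A nonzero tensor becomes zero modulo at most one line of a given factor. By (∗), we can therefore choose $m$ such that $\pi u|_I$ and $\pi'u|_{I'}$ are nonzero and $\Theta$ does not lie in the right-hand side of (4.3). The same then holds for generic $m$. Hence $b=b'$ wherever both are defined.

If $Q(0)\ne0$, apply this to two subarcs of a single arc to get $b_+=b_-$ there. In both cases we find that $v''=bu''$ on $I$ and on $I'$ with the same $b$. So (3.3) holds when evaluated on generic $m$ vanishing near $I$ and $I'$. It therefore holds for all such $m$, and hence as an identity of kernels. ∎

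*Proof of Proposition 3.1 for differential operators.* Lemma 3.4 gives a nonzero $G\in\mathcal W$ satisfying (3.4). Suppose that there is a marked point $x_a$. On each side of $x_a$, the left side of (3.4) is an exponential polynomial in $y$. Subtracting the two gives $L^{x_a}_{\chi''(\cdot-y)}G=0$ for all $y$. Thus $L_e^{x_a}G=0$ for every $e$ in the Lie algebra generated by $\partial^2E_*$.

The space $\partial^2E_*$ contains either $1$ and $x$, or a pair $e^{\pm\lambda x}$ with $\lambda\neq0$, whose bracket is a nonzero constant. So $\partial_{x_a}G=0$. Taking $e=x$ or $e=e^{\lambda x}$ then gives $\nu_ae'(x_a)G=0$, and hence $G=0$. This is a contradiction.

Therefore $p=k=0$ and $\bar\sigma=\sigma$. By Lemma 3.4, $\sigma$ is a polynomial in $H$ and $P$. ∎

**Remark 4.2.** For the Camassa–Holm and $\mu$HS equations, $E$ is spanned by $1,e^{x},e^{-x}$ and by $1,x,x^2$ respectively. In both cases it is a copy of $\mathfrak{sl}_2$. The space $\pi E_*$ then has dimension less than two, and Step 2 fails.

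## 5. Metrics of fractional order

In this section $K$ satisfies the hypotheses of Theorem 2.3, and $D\sigma=0$. Given a configuration, we cut the circle at a point outside it and regard all points as lying in $(0,1)$. All paths lie in a thin complex rectangle $\Pi$ around a compact subinterval of $(0,1)$, chosen so that $\Pi-\Pi\subset\mathcal N$.

### 5.1. Analytic continuation of the kernel

We recall a standard fact about systems of finite type, see [16]. Let $\sum_iA_i\partial_if+A_0f=0$ be a linear system with holomorphic coefficients. Suppose that at a given point the symbol $\sum A_i\zeta_i$ is injective for every complex $\zeta\neq0$. Then near that point, for some $N$, all derivatives of $f$ of order $N$ are linear combinations of lower derivatives with holomorphic coefficients. Indeed, by the Nullstellensatz the cokernel of the transposed symbol, a graded $\mathbb C[\zeta]$-module, vanishes in some degree $N$. This is an open condition on the point.

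The $(N-1)$-jet of $f$ then satisfies a linear ordinary differential equation along every line. Hence distribution solutions near a real point are analytic. Moreover, germs of solutions continue along any path on which the symbol condition holds.

**Lemma 5.1.** *The distribution $\sigma$ is real analytic. It continues, holomorphically in all variables, as one free point moves along any path in $\Pi$ which avoids the other points.*

*Proof.* Fix a configuration and a polygonal path, which may be constant. Add auxiliary free points in a small real interval $O\subset\Pi$ disjoint from both. Let $Z$ be the enlarged set of free points. Regard $f_Y=\sigma(X;Y)$, for $Y\subset Z$ with $|Y|=n$, as unknown functions of all the variables $(X,Z)$. They satisfy
$$\partial_zf_Y=0\quad(z\notin Y),\qquad (D\sigma)(X;Y')=0\quad(Y'\subset Z,\ |Y'|=n+1).$$
It suffices to choose the auxiliary points so that the symbol of this system is injective along the path.

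Let $(f_Y)$ lie in the kernel of the symbol at $\zeta\ne0$, and put $S=\{z\in Z:\zeta_z\neq0\}$. The first equations give $f_Y=0$ unless $Y\supset S$. We may therefore assume $|S|\le n$. The remaining equations, for $Y'\supset S$, say that $\ell g=0$ in $\mathcal R_{Z\setminus S}$, where
$$g(Y)=f_{Y\cup S},\qquad\ell(z)=\sum_{w\in X\cup S}\zeta_wK(w-z).$$
By Lemma 3.2, it is enough that $\ell$ be nonzero at $2n+1$ auxiliary points outside $S$.

The analytic function $\ell$ does not vanish on any subinterval of $O\setminus S$. To see this, continue it in $z$ towards a point $w$ with $\zeta_w\neq0$. Exactly one term fails to be holomorphic there. So $\ell$ has at most countably many zeros in $O\setminus S$.

Let $q=2(p+n)+2$, and take $M=q+3n+1$ auxiliary points. Fix the index set $S$ and $q$ auxiliary indices outside it. Consider the triples consisting of a point of the path, a covector $\zeta\neq0$ supported on $X\cup S$, and positions of the auxiliary points, such that $\ell$ vanishes at the $q$ chosen points. Over each segment of the path these triples form a real analytic set. Its fibres over the data other than the $q$ chosen positions are countable. Its dimension is therefore at most
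$$1+2(p+n)+M-q<M .$$
So its projection to the space of auxiliary positions has measure zero.

For almost every choice of auxiliary points, each $\ell$ thus vanishes at fewer than $q$ of those outside $S$. It is nonzero at $2n+1$ or more of them, as required. ∎

### 5.2. Discontinuities of the gradient

Fix $\delta>0$, and consider configurations in $(\delta,1-\delta)$. Let $x$ travel from $(0,\delta)$ to $(1-\delta,1)$, passing above all marked points. For $T\subset Y$, let $v^T(x;Y)$ be the branch of $v$ obtained by passing below the points of $T$ and above those of $Y\setminus T$. The iterated discontinuities
$$V(x;Y,T)=\sum_{T'\subset T}(-1)^{|T\setminus T'|}\,v^{T'}(x;Y)$$
form a coloured kernel. Write $V=V_0+V_1+\cdots$ for its decomposition by colour degree.

The same operation can be applied to every term of (3.2). It respects products and commutes with $\partial_x$. It also commutes with $D$, where the omitted point $z$ in the definition of $D$ is now required to be uncoloured.

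It sends $u$ to $u^++U$, where $u^+=K^+(x-\cdot)$ lives on uncoloured points and $U=\kappa(x-\cdot)$ on coloured points. It sends $L_{K_x}\sigma$ to a sum $C_0+C_1$ of terms of colour degree $0$ and $1$, with
$$C_1(x;Y,\{y\})=\bigl(\kappa(x-y)\partial_y+\kappa'(x-y)\bigr)\sigma(X;Y).$$
Thus (3.2) becomes
$$DV+[u^++U,V]+C_0+C_1=0.\tag{5.1}$$
In this equation $D$ preserves the colour degree, while $U$ raises it.

**Lemma 5.2.** *We have $V=V_0+bU$, where $b$ is an uncoloured kernel independent of $x$.*

*Proof.* Call an $x$-dependent coloured kernel *regular* if its value at $(Y,T)$ continues holomorphically, in all variables, to real $x\in(\max T,1)$. Here $\max\emptyset=\delta$. Thus a regular kernel has no singularities at the uncoloured or marked points lying to the right of $T$. The kernels $U$ and $C_1$ are regular. Regularity is preserved by $D$ and by multiplication by analytic kernels independent of $x$.

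*If $[U,w]$ is regular, then so is $w$.* To prove this, fix $(Y,T)$ and a compact interval $I\subset(\max T,1)$ reaching into $(1-\delta,1)$. Add coloured auxiliary points in a compact interval to the left of $I$. Since $\kappa$ has isolated zeros, we can add so many that for each $x\in I$ at least $2n+1$ coefficients of $U$ are nonzero, where $n$ now bounds the degree of $w$. By Lemma 3.2, in $\mathcal R_Z$ we have locally
$$w'=\Lambda\bigl(U'w+[U,w]\bigr).$$
This is a linear ordinary differential equation with holomorphic coefficients along $I$, which proves the assertion. It also shows that a solution of $[U,w]=0$ which vanishes at one value of $x$ vanishes identically.

Let $k\geq1$ be such that $V_j=0$ for all $j>k$. The part of (5.1) of colour degree $k+1$ is $[U,V_k]=0$. So $V_k$ is regular. Fix $x_*\in(1-\delta,1)$ and put $\ell=U(x_*)$ and $g=V_k(x_*)$. By the uniqueness just noted,
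$$\ell\,V_k=g\,U.\tag{5.2}$$
Multiply the part of (5.1) of colour degree $k$ by $\ell$ and use (5.2). With $C_k=0$ for $k\geq2$, this gives
$$[U,\ \ell V_{k-1}-gu^+]=-\ell\,(DV_k+C_k).$$
Hence $R=\ell V_{k-1}-gu^+$ is regular.

Evaluate $R$ at $(Y\cup y,T)$, where $y$ is an uncoloured point to the right of $T$. Move $x$ to the left above the real axis until it has just passed $y$. Then take it back below $y$, and return above the axis. By regularity, $R$ is unchanged.

On the other hand, this loop turns $K^+(x-y)$ into $K^-(x-y)$. It turns each branch $v^{T'}$, $T'\subset T$, which has $y$ among its arguments into $v^{T'\cup y}$. It leaves the other factors unchanged. Let $\jmath_y$ denote insertion of a coloured point at $y$. We obtain $\ell\,\jmath_yV_k=\kappa(x-y)g$, and at $x=x_*$ this reads
$$\ell\,\jmath_yg=\kappa(x_*-y)\,g.\tag{5.3}$$
This holds on all configurations whose coloured points lie to the left of $y$. The kernel $\ell$ can still be cancelled on this class of configurations.

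Let $y$ tend to $1-\delta$ through points where $\kappa(x_*-y)\neq0$. Then (5.3) shows that $g=\ell b$ for a kernel $b$ of colour degree $k-1$; the quotients for different $y$ agree by cancellation. By (5.2), $V_k=bU$.

Substituting $g=\ell b$ into (5.3) gives $\ell^2\jmath_yb=0$. So $\jmath_yb=0$ whenever $y$ lies to the right of the other coloured points. If $k\geq2$, every configuration of colour degree $k-1$ has a rightmost coloured point. Hence $b=0$ and $V_k=0$. We may therefore lower $k$ to $1$, and then $b$ is uncoloured. ∎

### 5.3. Symmetries of the discontinuity

*Proof of Proposition 3.1 for branched kernels.* Fix $X$ and $Y$, and put
$$w(x)=V_0(x)-bu^+(x),\qquad\tilde w(y)=v(y)-bu(y),\qquad\gamma=Db,$$
all evaluated at $(X;Y)$. Here $x\in(1-\delta,1)$, and $y$ is any point of $(\delta,1-\delta)$ outside the configuration. Evaluate the part of (5.1) of colour degree one at $(Y\cup y,\{y\})$. By Lemma 5.2 the result is
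$$\bigl(\gamma+w'(x)+\tilde w'(y)\bigr)\kappa(x-y)=\bigl(w(x)-\tilde w(y)\bigr)\kappa'(x-y).\tag{5.4}$$
We claim that $\tilde w$ is locally affine. There are three cases.

*The function $\kappa(\log\kappa)''$ is not constant.* Put $\rho=\kappa'/\kappa$. Divide (5.4) by $\kappa$ and apply $\partial_x\partial_y$ to get $(w'+\tilde w')\rho'+(w-\tilde w)\rho''=0$. Eliminating $w'+\tilde w'$ by (5.4) gives
$$\bigl(w(x)-\tilde w(y)\bigr)(\rho\rho'+\rho'')=\gamma\rho'.$$
Now $\kappa(\rho\rho'+\rho'')=(\kappa\rho')'\not\equiv0$. So $w(x)-\tilde w(y)$ is locally a function of $x-y$. Hence $\tilde w'(y)=w'(x)$, and $\tilde w'$ is constant.

*The function $\kappa$ is constant.* Then (5.4) gives $\tilde w'(y)=-\gamma-w'(x)$, which is independent of $y$.

*The function $\kappa$ is a multiple of $z^2$.* Solving (5.4) as an equation in $x$ gives
$$w(x)=\tilde w(y)+\bigl(\gamma+\tilde w'(y)\bigr)(x-y)+C(y)(x-y)^2 .$$
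So $w$ is a polynomial, and $\tilde w(y)=w(y)$ for every $y$. But $\tilde w=v-bu$ is analytic on an arc of the circle containing $[-\delta,\delta]$. The polynomial $w$ is therefore periodic, and hence constant.

This proves the claim, so $v''(y)=bu''(y)$ for all $y$. Since the cut and $\delta$ are arbitrary, $\sigma$ satisfies (3.3). If $p=0$, Lemma 3.4 completes the proof.

If $p\geq1$ and $\sigma\neq0$, the same lemma gives a function $G(X)\not\equiv0$ with
$$\sum_a\Bigl(K''(x_a-y)\,\partial_{x_a}G-\nu_aK'''(x_a-y)\,G\Bigr)=0 .$$
Fix $X$ with $G(X)\ne0$, and let $y$ decrease to $x_1$. The terms with $a\neq1$ are holomorphic near $y=x_1$. So, to the left of $0$, the function $K$ solves a third-order equation with constant coefficients whose right-hand side is holomorphic near $0$. Then $K$ extends holomorphically across $0$, which is impossible for a branched kernel. ∎

## 6. Analytic integrals and the Virasoro group

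On the dual of the Virasoro algebra, equation (E) is replaced by
$$m_t+um_x+2u_xm+\theta u_{xxx}=0,\qquad\theta_t=0,\tag{6.1}$$
where $\theta$ is the central coordinate [10, 11]. The functionals $H$, $P$ and $\theta$ are conserved. For $A=\alpha-\beta\partial_x^2+c\mu$, so is $F-\frac\theta2\int u_x^2\,dx$, with $F$ given by (2.1). For the remaining metrics we have the following.

**Theorem 6.1.** *Let $A$ be as in Theorem 2.1 with $s\ne0,1$, as in Theorem 2.2 with $\deg Q\geq4$, or as in Theorem 2.3.*

*(a) Every first integral of (6.1) which is polynomial in $(m,\theta)$ is a polynomial in $H$, $P$ and $\theta$.*

*(b) Let $F$ be real analytic on a connected open neighbourhood $\mathcal U$ of the origin in $H^r(S^1)\times\mathbb R$, for some $r\in\mathbb R$. Suppose that its derivative along (6.1) vanishes at the smooth points of $\mathcal U$. Then at all such points*
$$dF\wedge dH\wedge dP\wedge d\theta=0,$$
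*and at smooth points near the origin $F$ is a function of $H$, $P$ and $\theta$. The same holds for (E), with $\theta$ omitted.*

*Proof.* (a) The restriction of $F$ to $\theta=0$ is a first integral of (E), and so equals a polynomial $f(H,P)$. Then $(F-f(H,P))/\theta$ is a first integral of (6.1) of lower degree in $\theta$. The statement follows by induction.

(b) The vector field (6.1) is homogeneous quadratic in $(m,\theta)$. So each homogeneous term of the Taylor series of $F$ at the origin is a first integral. By (a), each is a polynomial in $H$, $P$ and $\theta$. This proves both assertions near the origin. Any smooth point of $\mathcal U$ is joined to the origin by a polygonal path of smooth points of $\mathcal U$. The wedge identity propagates to it by analytic continuation in the finite-dimensional space spanned by the vertices. The argument for (E) is the same. ∎

**Remark 6.2.** The spectral problem $\psi_{xx}=\lambda m\psi$ of the $\mu$HS equation [10] has a conserved Floquet discriminant which is entire in $m$. Theorem 6.1 rules out any such structure for the other Sobolev metrics. Whatever Lax pair or second Poisson bracket one proposes, each conserved quantity it produces that is analytic at the origin is a function of the energy, the momentum and the central coordinate.
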